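\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\edge}{\mathrm{edge}}

\begin{document}

\title{Edge Modes on Superstring Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a horizon, the one-loop partition function of a spinning field differs from a thermal trace by the contribution of edge modes. Dabholkar, Harris and Moitra summed this contribution over the bosonic string and extracted a modular invariant but tachyonic integral, setting aside a term with an unexplained pole. We obtain the complete edge partition function, with its normalization, for bosonic, heterotic and type II vacua with at least four flat dimensions. The residue of the pole is proportional to the one-loop vacuum energy. If the trace is graded by $(-1)^F$, the result is finite in every supersymmetric vacuum above four dimensions. For a horizon of area $A$ it equals $A/4\pi^2\alpha'^2$ for minimally supersymmetric heterotic strings in six dimensions, and $\pm\chi A/96\pi\alpha'$ for type II strings on a Calabi-Yau threefold. Without the grading it contains a tachyon, even for ten-dimensional superstrings. On the $SU(2)$ Wess-Zumino-Witten sphere we find the bosonic edge partition function exactly in $\alpha'$ and show that its pole cancels against the bulk.
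\end{abstract}

\maketitle

\section{Introduction}

Near a horizon Euclidean time is an angle, and its circle shrinks to a point at the bifurcation surface. A path integral on such a geometry therefore need not be a trace. For a free field in de Sitter space the discrepancy is known exactly \cite{ADLS}:
\begin{equation}\label{split}
\log\hat Z=\log\hat Z_{\rm bulk}-\log\hat Z_{\edge}\,.
\end{equation}
The first term is an ideal gas trace in the static patch, and the second describes fields living on the horizon. For the photon the second term is Kabat's contact term \cite{Kabat,DW}. It has also been studied for gravitons and higher tensors \cite{Law} and for fermions \cite{ABLS}. In field theory it is ultraviolet divergent, and one would like to know whether string theory makes it finite.

Worldsheet studies of horizons have mostly used conical orbifolds \cite{orb}. Dabholkar, Harris and Moitra (DHM) \cite{DHM} instead summed $\log\hat Z_\edge$ over the spectrum of the bosonic string on $dS_3\times T^{23}$ at large radius. Calling the sum $Z_\edge$ and using the Kronecker limit formula, they arrived at
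\begin{equation}\label{DHM}
Z_\edge\propto\int_\cF d\mu\;\Lambda\,\tau_2^2\,|\hat E_2|^2\,,\qquad \Lambda=\tau_2^{-12}|\eta|^{-48}\,.
\end{equation}
Here $\cF$ is the fundamental domain of $\Gamma=SL(2,\Z)$, $d\mu=d\tau_1d\tau_2/\tau_2^2$ and $\hat E_2=E_2-3/\pi\tau_2$. Three matters were left open. The integral diverges because of the tachyon, which was expected to be absent for superstrings. Two terms were dropped on the way to \eqref{DHM}, and one of them has a pole in the regulator. Finally, the background does not solve the string equations, and it was suggested that this might account for the pole.

We address all three. Our main formula, \eqref{master}, keeps every term and applies to bosonic, heterotic and type II strings. For the bosonic string it shows that \eqref{DHM} is just a multiple of the vacuum amplitude. With fermions there are two natural ways of making the split \eqref{split}. The graded one leads to convergent integrals, which we evaluate in \eqref{het} and \eqref{CY}. To our knowledge these are the first finite values of a stringy edge partition function. The thermal one retains a tachyon, contrary to the expectation of \cite{DHM}. We then repeat the bosonic computation on an exact three-sphere background, where the pole cancels in \eqref{split}.

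Two inputs are taken from earlier work. One is the field theory determinant \eqref{det}. The other is the rule of \cite{DHM} for passing from proper time to the fundamental domain. We state it in \eqref{rule} and, as they do, treat it as the definition of $Z_\edge$.

\section{Edge Modes in Quantum Field Theory}

Consider one real polarization of a massive field in $dS_3$ of radius $L$. Let $s$ be its helicity, $\nu$ its principal series label, and $F=0,1$ its fermion number. We ignore any parity-odd phase of the determinant. In three dimensions, and in proper time form, the general formula (4.14) of \cite{ADLS} reads
\begin{equation}\label{det}
\log\hat Z=(-1)^F\int_0^\infty\frac{dt}{4t}\sum_{x\in\Z+F/2}(x^2-s^2)\,e^{-t(x^2+\nu^2)}\,.
\end{equation}
The factor $(x+s)(x-s)$ is the dimension of a representation of $SU(2)\times SU(2)$, continued to all $x$. For $F=0$, the sum over $\pm s$ gives the formula used in \cite{DHM}.

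The Harish-Chandra character of one polarization is $\chi_{\rm dS}=y\,(e^{i\nu u}+e^{-i\nu u})/(1-y)^2$ with $y=e^{-u}$, whatever the spin. The logarithm of the thermal trace $\Tr\,e^{-2\pi H}$ is the integral, with measure $du/2u$, of $(1+y)\chi_{\rm dS}/(1-y)$ for a boson and of $-2\sqrt y\,\chi_{\rm dS}/(1-y)$ for a fermion \cite{ADLS}. Now
\begin{equation}
\frac{y(1+y)}{(1-y)^3}=\sum_{x=1,2,\dots}x^2y^x\,,\qquad
\frac{2y^{3/2}}{(1-y)^3}=\sum_{x=\frac12,\frac32,\dots}\Big(x^2-\frac14\Big)y^x\,,
\end{equation}
and each term $y^x(e^{i\nu u}+e^{-i\nu u})$ integrates to $-\frac12\log(x^2+\nu^2)$ up to a constant. The thermal trace is therefore \eqref{det} with $x^2-s^2$ replaced by $x^2-F/4$. This leaves an edge multiplicity $s^2-F/4$, which vanishes for a Dirac field.

One may instead take the bulk factor to be the graded trace $\Tr\,(-1)^Fe^{-2\pi H}$, as for a supersymmetric index. A fermionic oscillator then contributes $2\sinh\pi\omega$, the inverse of a bosonic one. The bulk term becomes \eqref{det} with $s=0$ and $x\in\Z$. By Poisson summation, the sums over $\Z$ and $\Z+\frac12$ differ by terms of order $e^{-\pi^2/t}$, which disappear in the flat limit $t\to0$. The edge multiplicity is then $s^2$. We call the two choices \emph{thermal} and \emph{graded}. They split the same path integral, and they agree for bosons.

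Next consider a state of mass $m$ in $D\ge4$ dimensions, with $D-3$ directions on circles of radius $R$. Put $t=\pi\alpha'\tau_2/L^2$ and $\ell=2\pi\sqrt{\alpha'}$, and let $L,R\to\infty$ at fixed $\tau_2$. The sum over $x$ gives $2\pi L/\ell\sqrt{\tau_2}$, and each Kaluza-Klein sum gives $2\pi R/\ell\sqrt{\tau_2}$. In terms of the horizon area $A=2\pi L(2\pi R)^{D-3}$,
\begin{equation}\label{flat}
\log\hat Z_\edge=\frac{A}{4\ell^{D-2}}\int_0^\infty\frac{d\tau_2}{\tau_2^{D/2}}\,(-1)^F\Big(s^2-\delta\,\frac F4\Big)e^{-\pi\alpha'\tau_2m^2}\,,
\end{equation}
where $\delta=1$ for the thermal split and $\delta=0$ for the graded one.

Only modes with nonzero Kaluza-Klein momentum matter in this limit, and they are massive in three dimensions. In their rest frame the spatial plane is orthogonal to the full momentum. Hence $s$ is the light-cone generator of rotations in a transverse plane. Each state counts as $\frac12(-1)^F(s^2-\delta F/4)$ real scalars on the horizon. A photon gives one scalar, in agreement with \cite{Kabat}.

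\section{Edge Modes in String Theory}

Take a closed oriented string vacuum with $D\ge4$ flat dimensions and a compact unitary internal theory. A light-cone state has left and right energies $h,\tilde h\ge-1$, with $h-\tilde h\in\Z$. Physical states have $h=\tilde h=\alpha'm^2/4$. The helicity is the sum $s=S+\tilde S$ of left and right parts. With $q=e^{2\pi i\tau}$, define
\begin{equation}
\langle O\rangle=\tau_2^{1-D/2}\,\mathrm{tr}\big[(-1)^FO\,q^h\bar q^{\tilde h}\big]\,,\qquad \Lambda=\langle1\rangle\,.
\end{equation}
The function $\Lambda$ is modular invariant, and the one-loop vacuum energy density is $\rho=-(2\ell^D)^{-1}\int_\cF d\mu\,\Lambda$. We begin with the graded split. Summing \eqref{flat} over the spectrum as in \cite{Polchinski} gives $A/4\ell^{D-2}$ times the integral of $\tau_2\langle s^2\rangle\,d\mu$ over the strip $|\tau_1|\le\frac12$.

Following \cite{DHM}, we fold the strip onto $\cF$ with a regulator $\tau_2^\epsilon$:
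\begin{equation}\label{rule}
Z_\edge=\frac{A}{4\ell^{D-2}}\int_\cF d\mu\;\cE\,,\qquad
\cE=\cP\big[\tau_2\langle s^2\rangle\big]\,,\qquad
\cP[f]=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\tau_2^\epsilon f)(\gamma\tau)\,.
\end{equation}
Here $\Gamma_\infty$ is the stabilizer of the cusp. The sum is continued from large $\mathrm{Re}\,\epsilon$ and expanded about $\epsilon=0$ at fixed $\tau$, and terms that vanish with $\epsilon$ are omitted.

The Eisenstein series $E(\tau,z)=\sum_{\Gamma_\infty\backslash\Gamma}(\mathrm{Im}\,\gamma\tau)^z$ obeys the Kronecker limit formula \cite{Lang}. Together with the functional equation, it gives
\begin{equation}\label{Kron}
E(\tau,1+\epsilon)=\frac3\pi\Big[\frac1\epsilon+c_0-\log(\tau_2|\eta|^4)\Big]+O(\epsilon)\,,\qquad
E(\tau,\epsilon)=1+\epsilon\log(\tau_2|\eta|^4)+O(\epsilon^2)\,,
\end{equation}
with $c_0=2\gamma_E-2\log2-2\zeta'(2)/\zeta(2)$. If $I$ is modular invariant and $B$ has weight $(2,0)$, then
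\begin{equation}\label{three}
\cP[I]=I\,,\qquad
\cP[\tau_2I]=\frac3\pi\Big[\frac1\epsilon+c_0-\log(\tau_2|\eta|^4)\Big]I\,,\qquad
\cP[\tau_2B]=-\frac\pi3\,\tau_2^2\,\overline{\hat E_2}\,B\,.
\end{equation}
The first identity says that \eqref{rule} reproduces the usual restriction of an invariant integrand to $\cF$. The third is the step found in \cite{DHM}. Its Poincar\'e sum equals $-2i\tau_2^2\epsilon^{-1}\partial_{\bar\tau}E(\tau,\epsilon)$ times $B$, and one uses $\partial_\tau\log\eta=\pi iE_2/12$.

It remains to decompose $\tau_2\langle s^2\rangle$ into terms of these three types. We use the helicity partition function \cite{Kiritsis}
\begin{equation}
G(v,\bar v)=\big\langle e^{2\pi i(vS-\bar v\tilde S)}\big\rangle\,,
\end{equation}
where $v$ and $\bar v$ are independent. The left-moving complex boson of the plane contributes the factor
\begin{equation}\label{xi}
\frac{\sin\pi v}{\pi v}\cdot\frac{v\,\vartheta_1'(0)}{\vartheta_1(v)}=\frac{\sin\pi v}{\pi v}\Big(1+\frac{\pi^2}6E_2v^2+\dots\Big)\,.
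\end{equation}
If the left movers have worldsheet supersymmetry, their complex fermion also replaces one $\vartheta_\alpha(0)$ by $\vartheta_\alpha(v)$ in each spin structure $\alpha$. Nothing else depends on $v$, and the same holds on the right.

Under $(\tau,v)\to(\gamma\tau,v/(c\tau+d))$ each theta function acquires, beyond its usual $v$-independent multiplier, a factor $\exp[\pi icv^2/(c\tau+d)]$. The function $e^{-\pi v^2/2\tau_2}$ acquires the same factor. Let $b=1$ if the left movers are bosonic and $b=0$ if they are supersymmetric, and define $\tilde b$ likewise. Modular invariance of the sum over spin structures then implies that
\begin{equation}
e^{-\pi(bv^2+\tilde b\bar v^2)/2\tau_2}\,\frac{\pi v}{\sin\pi v}\,\frac{\pi\bar v}{\sin\pi\bar v}\;G(v,\bar v)
\end{equation}
is invariant. Its quadratic terms are $-2\pi^2(v^2B+\bar v^2\tilde B-2v\bar vC)$, where
\begin{equation}\label{BC}
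B=\langle S^2\rangle-\frac\Lambda{12}+\frac{b\Lambda}{4\pi\tau_2}\,,\qquad
\tilde B=\langle\tilde S^2\rangle-\frac\Lambda{12}+\frac{\tilde b\Lambda}{4\pi\tau_2}\,,\qquad
C=\langle S\tilde S\rangle\,.
\end{equation}
These functions therefore have weights $(2,0)$, $(0,2)$ and $(1,1)$. Since
\begin{equation}
\tau_2\langle s^2\rangle=\frac{\tau_2\Lambda}6-\frac{(b+\tilde b)\Lambda}{4\pi}+2\tau_2C+\tau_2(B+\tilde B)\,,
\end{equation}
the identities \eqref{three} give the complete edge integrand:
\begin{equation}\label{master}
\boxed{\;\cE=\frac\Lambda{2\pi}\Big[\frac1\epsilon+c_0-\frac{b+\tilde b}2-\log(\tau_2|\eta|^4)\Big]+2\tau_2C-\frac\pi3\tau_2^2\Big(\overline{\hat E_2}\,B+\hat E_2\,\tilde B\Big)\,.\;}
\end{equation}
Every term is modular invariant. The pole is the same in all theories, because it comes from the factors $\sin\pi v/\pi v$:
\begin{equation}\label{pole}
Z_\edge=-\frac{\pi\alpha'\rho\,A}{\epsilon}+O(\epsilon^0)\,.
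\end{equation}

\emph{If the vacuum has no physical tachyon and $D\ge5$, the residue and the finite part of $Z_\edge$ are both convergent integrals.} Only the region $\tau_2>1$ needs checking, and there we integrate over $\tau_1$ first, as usual. Each term of \eqref{master} is a trace multiplied by a power series in $q,\bar q$, a power of $\tau_2$, and possibly $\log\tau_2$. After the $\tau_1$ integral, a state $(h,\tilde h)$ gives only terms $(q\bar q)^\lambda$ with $\lambda\ge\max(h,\tilde h)$. If $h=\tilde h$, then $\lambda\ge0$ by assumption. If $h\ne\tilde h$, the two differ by at least one and neither is below $-1$, so again $\lambda\ge0$. All the series converge absolutely at $\tau_2=1$, and the highest power of $\tau_2$ is $\tau_2^{3-D/2}$. The integral is thus bounded by a multiple of $\int_1^\infty d\tau_2\,\tau_2^{1-D/2}$, which converges for $D\ge5$. For $D=4$ there is at worst a logarithmic infrared divergence.

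When the left movers are bosonic, \eqref{xi} is the whole dependence on $v$, so that $B=-\hat E_2\Lambda/12$ and $C=0$. For the bosonic string this holds on both sides, and
\begin{equation}\label{bos}
\cE=\Lambda\,\cG\,,\qquad
\cG=\frac1{2\pi}\Big[\frac1\epsilon+c_0-1-\log(\tau_2|\eta|^4)\Big]+\frac\pi{18}\tau_2^2|\hat E_2|^2\,.
\end{equation}
The last term is \eqref{DHM}, and in $D=26$ it can be integrated. There $\partial_\tau\log\Lambda=-2\pi i\hat E_2$ and $\nabla^2\log\Lambda=12$, where $\nabla^2=4\tau_2^2\partial_\tau\partial_{\bar\tau}$. Hence
\begin{equation}
\nabla^2\Lambda=\big(12+16\pi^2\tau_2^2|\hat E_2|^2\big)\Lambda\,.
\end{equation}
We treat the tachyon with the stringy $i\varepsilon$ prescription \cite{ieps}, in which $\tau_2$ runs off to $T+i\infty$ after the $\tau_1$ integral. The integral of $\nabla^2\Lambda$ is the boundary term $\int d\tau_1\,\partial_{\tau_2}\Lambda$. On this contour the exponentials are bounded, so the boundary term falls like $|\tau_2|^{-12}$. Therefore
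\begin{equation}\label{closed}
\int_\cF d\mu\,\Lambda\,\tau_2^2|\hat E_2|^2=-\frac3{4\pi^2}\int_\cF d\mu\,\Lambda\,,\qquad
Z_\edge=\frac{A}{8\pi\ell^{24}}\int_\cF d\mu\,\Lambda\Big[\frac1\epsilon+c_0-\frac{13}{12}+\frac1{12}\log\Lambda\Big]\,.
\end{equation}
Rescaling the regulator shifts $c_0$, and such a shift can absorb \eqref{DHM} entirely. The information not already contained in the vacuum amplitude is in $\int d\mu\,\Lambda\log\Lambda$, which comes from the term set aside in \cite{DHM}.

\section{Edge Modes in Superstring Theory}

Suppose the vacuum preserves $\mathcal N>0$ real supercharges. Half of them are kinematical in light-cone gauge. They act on every state in the trace, level matched or not, as $\mathcal N/4$ fermionic oscillators of helicity $\pm\frac12$. Each oscillator multiplies $G$ by $1-e^{\pm i\pi v}$ or by $1-e^{\pm i\pi\bar v}$, according to the side it belongs to. Thus $\Lambda=0$ and the pole is absent. By the bound above, \emph{the graded edge partition function is finite in every supersymmetric vacuum with $D\ge5$}. For $\mathcal N>8$ it vanishes, since $G$ then has a zero of at least third order.

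For $\mathcal N=8$ it need not vanish. Consider any six-dimensional heterotic vacuum with exactly eight supercharges, for example a compactification on $K3$. Here $B=C=0$. There are no central charges, so on states with $\tilde h>0$ the dynamical supercharges supply two more oscillators. Only states with $\tilde h=0$ contribute to $\tilde B$, and $f=\tau_2^2\tilde B$ is holomorphic of weight $-2$.

The left-moving ground state is accompanied by the polarizations of one vector multiplet, for which $\sum(-1)^F\tilde S^2=2-4\cdot\frac14=1$. Hence $f=q^{-1}+O(1)$, and $\eta^{24}f$ is a modular form of weight ten. This fixes
\begin{equation}
f=\frac{E_4E_6}{\eta^{24}}=q^{-1}-240+\dots\,,\qquad \cE=-\frac\pi3\hat E_2f\,.
\end{equation}
The form $f$ is familiar from threshold corrections \cite{HM}. As a check, the massless spectrum gives $4+n_V-n_H$ for its constant term, which is $-240$ by anomaly cancellation.

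The integral is done by the method of \cite{LNSW}. Since $\hat E_2f/\tau_2^2=(\pi/3i)\,\partial_{\bar\tau}(\hat E_2^2f)$, Stokes' theorem gives $\int_\cF d\mu\,\hat E_2f=\frac\pi6[E_2^2f]_{q^0}=\frac\pi6(-240-48)=-48\pi$. So $\int_\cF d\mu\,\cE=16\pi^2$, and
\begin{equation}\label{het}
Z_\edge=\frac{A}{4\pi^2\alpha'^2}\,,
\end{equation}
independently of the moduli and of the gauge bundle.

For type II strings on a Calabi-Yau threefold, each side has one kinematical oscillator. Then $G$ is divisible by $v\bar v$, and $B=\tilde B=0$. A state with $h>0$ or $\tilde h>0$ has a further oscillator and drops out of $C$. Thus $\cE=2\tau_2C$ is the constant $\sum(-1)^Fs^2$ over massless states, and the integral converges although $D=4$. The gravity multiplet contributes $8-9+2=1$, each vector multiplet contributes $1$, and each hypermultiplet contributes $-1$. The total is $1+n_V-n_H=\pm\chi/2$, where $\chi$ is the Euler number. Since $\cF$ has volume $\pi/3$,
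\begin{equation}\label{CY}
Z_\edge=\pm\frac{\chi\,A}{96\pi\alpha'}\,,
\end{equation}
with the upper sign for IIA and the lower sign for IIB.

We now turn to the thermal split. By \eqref{flat}, it adds $\tau_2(\Lambda_2-\Lambda)/8$ to the strip integrand, where $\Lambda_2=\langle(-1)^F\rangle$ counts all states with positive sign. This insertion depends only on the spatial periodicity of the worldsheet fermions, so $\Lambda_2$ is invariant under $\Gamma_0(2)$. Its images under the other two cosets are $\Lambda_4(\tau)=\Lambda_2(-1/\tau)$ and $\Lambda_3(\tau)=\Lambda_4(\tau+1)$.

We perform the Poincar\'e sum first over $\Gamma_\infty\backslash\Gamma_0(2)$. Using \eqref{Kron} and $\vartheta_2=2\eta(2\tau)^2/\eta(\tau)$, the corresponding Eisenstein series at $z=1+\epsilon$ is
\begin{equation}
\frac{2^zE(2\tau,z)-E(\tau,z)}{4^z-1}=\frac1\pi\Big[\frac1\epsilon+c_1-\log(\tau_2|\vartheta_2|^4)\Big]+O(\epsilon)\,,
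\end{equation}
with $c_1=c_0+\frac43\log2$. Summing over the three cosets gives the thermal integrand of a general heterotic or type II vacuum:
\begin{equation}\label{thermal}
\cE_{\rm th}=\cE+\frac1{8\pi}\sum_{i=2}^4(\Lambda_i-\Lambda)\Big[\frac1\epsilon+c_1-\log(\tau_2|\vartheta_i|^4)\Big]\,.
\end{equation}

For the ten-dimensional superstrings, $\cE=\Lambda=0$. In type II, $\Lambda_i=\tau_2^{-4}|\vartheta_i^4/\eta^{12}|^2$, and both $\Lambda_3$ and $\Lambda_4$ start with $\tau_2^{-4}|q|^{-1}$. At large $\tau_2$,
\begin{equation}\label{tachII}
\int d\tau_1\,\cE_{\rm th}\sim\frac{e^{2\pi\tau_2}}{4\pi\tau_2^4}\Big(\frac1\epsilon+c_1-\log\tau_2\Big)\,.
\end{equation}
This is the tachyon of the type 0 string, with $\alpha'm^2=-2$.

For either heterotic string, $\Lambda_i=(-1)^i\tau_2^{-4}E_4^2\eta^{-24}\,\overline{\vartheta_i^4\eta^{-12}}$. Jacobi's identity gives $\sum_i\Lambda_i=0$, so the pole cancels and
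\begin{equation}\label{tachH}
\cE_{\rm th}=-\frac1{8\pi}\sum_{i=2}^4\Lambda_i\log|\vartheta_i|^4\,,\qquad
\int d\tau_1\,\cE_{\rm th}\sim\frac{e^{2\pi\tau_2}}{\pi\tau_2^4}\,.
\end{equation}
The growth arises when the terms $\mp q^{-1}\bar q^{-1/2}$ of $\tau_2^4\Lambda_{3,4}$ multiply the terms $\pm4q^{1/2}$ of $\log|\vartheta_{3,4}|^4$. Thus \emph{the thermal edge partition function has a tachyonic divergence in all four ten-dimensional oriented closed superstring theories}.

\section{Edge Modes on an Exact Background}

We return to the bosonic string and its pole. A three-sphere solves the string equations when it carries $H$-flux and is described by the $SU(2)_k$ WZW model \cite{GW}. This model was used as an infrared regulator in \cite{KK}. Put $\kappa=k+2$ and $L^2=\alpha'\kappa$. We complete the background with any modular invariant theory $X$ of central charge $23+6/\kappa$. The torus amplitude is
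\begin{equation}
Z=\frac12\int_\cF d\mu\;\tau_2|\eta|^4Z_X\sum_{r=1}^{\kappa-1}|\chi_r|^2\,.
\end{equation}

Let $[p]=(z^{p/2}-z^{-p/2})/(z^{1/2}-z^{-1/2})$ be the $SU(2)$ character of dimension $p$, continued to all integers $p$. The Weyl-Kac formula reads
\begin{equation}\label{WK}
\chi_r=\sum_{p\equiv r\ ({\rm mod}\ 2\kappa)}[p]\,q^{p^2/4\kappa}\times q^{-1/8}\prod_{j\ge1}\frac1{(1-q^j)(1-zq^j)(1-z^{-1}q^j)}\,.
\end{equation}
The product counts oscillator states with weight $z^S$ and is symmetric under $S\to-S$. Inside the sum over these states we may therefore replace $[p]z^S$ by $[p+2S]$. Since $\chi_{-r}=-\chi_r$ and $\chi_0=\chi_\kappa=0$, the diagonal sum is half the sum over all $p=n+\kappa w$ and $\tilde p=n-\kappa w$, with $n,w\in\Z$. Each term is a multiplet of dimension
\begin{equation}\label{dim}
(p+2S)(\tilde p+2\tilde S)=x^2-s^2\,,\qquad x=n+S+\tilde S\,,\qquad s=\kappa w+S-\tilde S\,.
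\end{equation}
For $w=0$ this is exactly \eqref{det} with $t=\pi\tau_2/\kappa$, except that $e^{-tx^2}$ is replaced by $e^{-t(x-S-\tilde S)^2}$. We assign $x^2$ to the bulk and $s^2$ to the edge, as in \eqref{det}, and extend the same assignment to $w\ne0$.

Introduce the modular invariant functions
\begin{equation}
W=\frac{Z_X}{\sqrt{\tau_2}\,|\eta|^2}\,,\qquad
\Theta=\sqrt{\tau_2}\sum_{n,w}q^{p^2/4\kappa}\bar q^{\tilde p^2/4\kappa}\,,\qquad
Y=\frac{\kappa^2}\pi\partial_\kappa\Theta\,.
\end{equation}
Here $Y$ is $\tau_2\Theta$ with $p\tilde p=n^2-\kappa^2w^2$ inserted in the sum, so that $Z=\frac14\int_\cF d\mu\,WY$.

By \eqref{xi}, the oscillator averages of $S$ and $\tilde S$ vanish, and the average of $(S\pm\tilde S)^2$ is $g=(2-E_2-\bar E_2)/12$ for either sign. Hence $x^2$ averages to $n^2+g$ and $s^2$ averages to $\kappa^2w^2+g$. The bulk and edge integrands on the strip are then $\frac14W(U+\frac12Y)$ and $\frac14W(U-\frac12Y)$. The common part $U$ is $\tau_2\Theta$ with $g+(p^2+\tilde p^2)/4$ inserted. Writing $p^2$ and $\tilde p^2$ as derivatives of the exponentials gives
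\begin{equation}
U=\tau_2g\,\Theta+\frac{\kappa\,\Theta}{4\pi}+\frac{\kappa\tau_2}{2\pi i}(\partial_\tau-\partial_{\bar\tau})\Theta\,.
\end{equation}
Now $\cP[\tau_2g]=\cG$ by \eqref{bos}, and $\partial_\tau\Theta$ has weight $(2,0)$. Applying \eqref{three}, we find
\begin{equation}\label{exact}
Z_\edge=\frac14\int_\cF d\mu\,W\,\cE_\kappa\,,\qquad
\cE_\kappa=\Theta\,\cG+\frac\kappa{4\pi}(1-2\kappa\partial_\kappa)\Theta-\frac\kappa3\tau_2^2\,\mathrm{Im}\Big(\overline{\hat E_2}\,\partial_\tau\Theta\Big)\,,
\end{equation}
\begin{equation}\label{exactbulk}
Z_{\rm bulk}=\frac14\int_\cF d\mu\,W\,(\cE_\kappa+Y)\,.
\end{equation}
These expressions are modular invariant and exact in $\alpha'/L^2$. The poles of the two integrands are both $W\Theta/8\pi\epsilon$, and they cancel in \eqref{split} at every $\tau$ and every level $k$.

To recover flat space, take $X$ to consist of 22 flat directions and a linear dilaton, of total volume $V_{23}$. Then $W=V_{23}\Lambda/\ell^{23}$. Poisson summation gives $\Theta=\sqrt\kappa\sum_{m,w}e^{-\pi\kappa|m+w\tau|^2/\tau_2}$. At fixed $\tau$, therefore, $\cE_\kappa=\sqrt\kappa\,\cG$ up to terms exponentially small in $\kappa$. Since $\sqrt\kappa=2\pi L/\ell$, this reproduces \eqref{bos} with its normalization, and there are no power corrections.

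\section{Physical Interpretation}

The suggestion of \cite{DHM} that the pole disappears on shell is correct for the total partition function, but the mechanism is not a shift of the central charge. That shift is used up in turning the Casimir $(p^2-1)/4$ into $p^2/4$ in \eqref{WK}. What cancels the pole is the coupling of spin to the flux. It displaces $x$ by $S+\tilde S$ and so puts into the bulk a term with the same trace as $s^2$. The edge term keeps its pole when taken alone. By \eqref{pole} the flat-space residue is the vacuum energy, much as the vacuum energy governs the high-mass asymptotics of ordinary supertraces \cite{KS}. Cancellations between bulk and edge also occur in higher-spin towers \cite{ADLS}.

The divergence of the thermal edge term has a simple counting explanation. In ten dimensions $\sum(-1)^Fs^2$ vanishes at each mass level. By \eqref{flat}, a level with $n_F$ fermionic states then contributes a net $n_F/8$ horizon scalars. These numbers are positive and have Hagedorn growth. Modular invariance converts this growth into the tachyon of \eqref{tachII} and \eqref{tachH}, as it does for strings at finite temperature \cite{AW}. Spacetime supersymmetry cannot remove it, because the thermal trace treats bosons and fermions differently. A finite horizon entropy for superstrings would thus have to rely on the bulk and edge terms together.

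The graded edge term, on the other hand, is built from a helicity supertrace, and its integrands are known from other problems. For supersymmetric heterotic vacua, \eqref{master} reduces to $-\frac\pi3\tau_2^2\hat E_2\langle\tilde S^2\rangle$. In four dimensions this has the form of the one-loop $R^2$ threshold \cite{AGN}. The term $\tau_2C$ behind \eqref{CY} is the one that corrects Newton's constant in type II vacua \cite{KK}, in keeping with the picture of Susskind and Uglum \cite{SU}.

Two questions remain. We have not derived the rule \eqref{rule} from a worldsheet path integral. Also, the exact background is Euclidean, and its continuation to $dS_3$ has imaginary flux. It would be interesting to repeat the computation for superstrings in $AdS_3$, where the flux is real and the same algebra of currents is available.

\begin{thebibliography}{99}
\bibitem{ADLS} D.~Anninos, F.~Denef, Y.~T.~A.~Law and Z.~Sun, JHEP 01 (2022) 088, arXiv:2009.12464.
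\bibitem{Kabat} D.~Kabat, Nucl. Phys. B 453, 281 (1995).
\bibitem{DW} W.~Donnelly and A.~C.~Wall, Phys. Rev. Lett. 114, 111603 (2015).
\bibitem{Law} Y.~T.~A.~Law, arXiv:2501.17912; Y.~T.~A.~Law and V.~Lochab, arXiv:2603.20913.
\bibitem{ABLS} D.~Anninos, C.~Baracco, V.~A.~Letsios and G.~A.~Silva, arXiv:2510.19652; C.~Baracco and V.~A.~Letsios, arXiv:2609.19275.
\bibitem{orb} A.~Dabholkar, Nucl. Phys. B 439, 650 (1995); S.~He, T.~Numasawa, T.~Takayanagi and K.~Watanabe, arXiv:1412.5606; E.~Witten, arXiv:1810.11912; A.~Dabholkar and U.~Moitra, arXiv:2306.00990.
\bibitem{DHM} A.~Dabholkar, E.~Harris and U.~Moitra, \emph{Edge Modes on Stringy Horizons}, arXiv:2601.13131.
\bibitem{Polchinski} J.~Polchinski, Commun. Math. Phys. 104, 37 (1986).
\bibitem{Lang} S.~Lang, \emph{Elliptic Functions}, 2nd ed. (Springer, 1987); D.~Zagier, in \emph{Automorphic Forms, Representation Theory and Arithmetic} (Springer, 1981), p.~275.
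\bibitem{Kiritsis} E.~Kiritsis, \emph{Introduction to Superstring Theory}, arXiv:hep-th/9709062.
\bibitem{ieps} E.~Witten, arXiv:1307.5124; J.~Manschot and Z.-Z.~Wang, arXiv:2411.02517.
\bibitem{HM} J.~A.~Harvey and G.~Moore, Nucl. Phys. B 463, 315 (1996).
\bibitem{LNSW} W.~Lerche, B.~E.~W.~Nilsson, A.~N.~Schellekens and N.~P.~Warner, Nucl. Phys. B 299, 91 (1988).
\bibitem{GW} D.~Gepner and E.~Witten, Nucl. Phys. B 278, 493 (1986).
\bibitem{KK} E.~Kiritsis and C.~Kounnas, arXiv:hep-th/9501020.
\bibitem{KS} D.~Kutasov and N.~Seiberg, Nucl. Phys. B 358, 600 (1991).
\bibitem{AW} J.~J.~Atick and E.~Witten, Nucl. Phys. B 310, 291 (1988).
\bibitem{AGN} I.~Antoniadis, E.~Gava and K.~S.~Narain, Phys. Lett. B 283, 209 (1992).
\bibitem{SU} L.~Susskind and J.~Uglum, Phys. Rev. D 50, 2700 (1994).
\end{thebibliography}

\end{document}
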